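\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}

\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\bm{L}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\GD}{\Gamma_{\mathrm{D}}}
\newcommand{\HD}{H^1_{\mathrm{D}}(\Omega)}

\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title{A guaranteed \emph{a posteriori} estimator of the algebraic error, robust in the number of levels and in the polynomial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A guaranteed upper bound is derived for the algebraic error, i.e.\ the energy distance between a conforming finite element solution and an arbitrary iterate of a linear solver. The setting is a diffusion equation on nested, locally refined simplicial meshes in any dimension $d\geq2$. The bound contains no unknown constant, and its evaluation takes one coarse solve and a number of operations proportional to the number of elements. Its effectivity index is proven to be bounded independently of the number of levels, the mesh grading, the polynomial degree, the domain and quasi-monotone jumps of the coefficient. In contrast, the known multilevel flux reconstruction based on $L^2$-projections is shown to overestimate some errors by a factor of order $2^{J/2}$ on $J$ levels. The new bound also yields error enclosures of any prescribed relative width, and a degree-robust estimator of the total error that requires no stopping criterion.
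\end{abstract}

\section{Introduction}
The linear systems produced by large finite element simulations are usually solved by iteration. A certified computation must therefore control the \emph{algebraic error} left by the solver, in addition to the discretization error. An estimator of this error should have three properties. It should be \emph{guaranteed}, i.e.\ an upper bound with no unknown constant, so that the solver is never stopped too early. It should be \emph{uniformly efficient}, so that the solver is not stopped much too late. Finally, it should have \emph{linear cost}, like one step of an optimal solver.

Several approaches provide some of these properties. The Gauss--Radau bounds for conjugate gradients \cite{GM,MT} are guaranteed only if a lower bound for the smallest eigenvalue of the preconditioned matrix is supplied. The multilevel residual estimators of \cite{BJR,VPS} contain interpolation or stability constants. The estimators of \cite{MPV,IMPS} are robust in the polynomial degree, and in \cite{IMPS} also in the number of levels of adaptive meshes, but they are guaranteed from below only. Upper bounds with constant one follow from equilibrated fluxes \cite{PS,DM,BS}, which were applied to the algebraic error in \cite{JSV,PSV}. The bound of \cite{PSV} relies on additional solver iterations.

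The closest work is that of Pape\v{z}, R\"ude, Vohral\'ik and Wohlmuth \cite{PRVW}, who lift the algebraic residual into $\bm H(\mathrm{div},\Omega)$ by a coarse solve and by patch problems on all levels of a hierarchy. Cheaper variants are given in \cite{PV}, and this construction is the one referred to for guaranteed bounds in the recent analysis of adaptive methods in \cite{BDFGPS}. Efficiency is obtained in \cite{PRVW} up to a generic constant, which is shown to be independent of the degree for the total error only. To the best of our knowledge, it has remained open whether a guaranteed bound of linear cost can be efficient for the algebraic error uniformly in the number of levels and in the degree.

In this work we show that it can, also on graded meshes and with quasi-monotone coefficient jumps (Proposition~\ref{prop:main}). We also show that a new reconstruction is needed, since the one based on $L^2$-projections can lose a factor of order $2^{J/2}$ already for linear elements on uniform meshes (Proposition~\ref{prop:counter}). Our flux is dual to the BPX expansion \cite{BPX}: the value of the residual on each hat function of the hierarchy multiplies a precomputed local flux. The local fluxes are piecewise constant and, away from the coarse faces, have zero mean. This makes different scales almost orthogonal. The high-order part of the residual is localized by a diagonal scaling in the Bernstein basis.

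Section~\ref{sec:not} fixes the notation and the assumptions. Sections~\ref{sec:alg} and~\ref{sec:tot} present the estimators of the algebraic and of the total error. The flux on which both rest is built and analyzed in Section~\ref{sec:flux}, while Section~\ref{sec:ex} contains the counterexample.

\section{Notation and model problem}\label{sec:not}
Let $\Omega\subset\mathbb R^d$, $d\geq2$, be a bounded Lipschitz polytopal domain. We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the $L^2$-product and norm on $\omega$, dropping the index if $\omega=\Omega$. The measure of $\omega$ is $|\omega|$, and $\overline w^{\,\omega}$ is the mean of $w$ over $\omega$.

Let $\T_0,\dots,\T_J$ be distinct, nested, conforming meshes of $\Omega$ made of closed simplices. An element $K$ has diameter $h_K$, and a \emph{face} always has dimension $d-1$. The vertex set of $\T_j$ is $\N_j$. The hat function of $z\in\N_j$ is $\psi_{j,z}$, and its support is the patch $\omega_{j,z}$. For $K\in\T_j$, the union of the elements of $\T_j$ that meet $K$ is $U_j(K)$. The space of possibly discontinuous piecewise polynomials of degree at most $q$ is $\PP_q(\T_j)$.

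Let $\GD$ be a nonempty union of closed boundary faces of $\T_0$, and let $\HD$ consist of the functions in $H^1(\Omega)$ vanishing on $\GD$. Given $f\in L^2(\Omega)$ and a positive $\alpha\in\PP_0(\T_0)$, with value $\alpha_K$ on $K$, the model problem is: \textit{find $u\in\HD$ such that}
\begin{equation}\label{eq:weak}
(\alpha\nabla u,\nabla w)=(f,w)\qquad\forall w\in\HD.
\end{equation}
The energy norm is $\en{w}_\omega:=\|\alpha^{1/2}\nabla w\|_\omega$. For $p\geq1$ we set
\[
V:=\PP_p(\T_J)\cap\HD,\qquad V_j:=\PP_1(\T_j)\cap\HD,
\]
and we call $u_h\in V$ the Galerkin approximation of $u$. Let $v\in V$ be \emph{any} function, for instance an iterate of a solver. Its algebraic error is $e:=u_h-v$, and its residual $r\in V'$ is the computable functional
\begin{equation}\label{eq:res}
r(w):=(f,w)-(\alpha\nabla v,\nabla w)=(\alpha\nabla e,\nabla w),\qquad w\in V.
\end{equation}
Every element of $V'$ is the residual of exactly one $v$.

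A \emph{chain} is a sequence of distinct elements of one mesh in which consecutive elements share a face. We assume that there are constants $\gamma$, $M$ and $\kappa$ such that the following holds for all $j$.
\begin{itemize}
\item[(A1)] Every $K\in\T_j$ contains a ball of diameter $h_K/\gamma$.
\item[(A2)] Every element of $\T_{j-1}$ is the union of at most $M$ elements of $\T_j$.
\item[(A3)] If $z\in\N_j\setminus\GD$, any two elements $K,K'$ of $\omega_{j,z}$ are joined by a chain in $\omega_{j,z}$ on which $\alpha\geq\min(\alpha_K,\alpha_{K'})/\kappa$. If $z\in\N_j\cap\GD$, any element $K$ of $\omega_{j,z}$ is joined to an element having a face in $\GD$ by a chain in $\omega_{j,z}$ on which $\alpha\geq\alpha_K/\kappa$.
\end{itemize}
Assumptions (A1) and (A2) cover uniform refinement and adaptive newest vertex bisection. Assumption (A3) is a form of the quasi-monotonicity condition of \cite{DSW}. Since $\Omega$ is Lipschitz, any two elements of a patch are joined by a chain in that patch. Hence (A3) holds with $\kappa=1$ for constant $\alpha$, and always with $\kappa=\max\alpha/\min\alpha$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $d,\gamma,M,\kappa$, and $a\simeq b$ if $a\lesssim b\lesssim a$.

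Let us record some consequences. Each patch has a bounded number of elements, and intersecting elements of one mesh have comparable diameters. If an element $P$ is refined, its children are joined by chains inside $P$. By (A2), each child $K$ therefore satisfies $c|P|\leq|K|\leq(1-c)|P|$ with some $c\simeq1$. Let $\F:=\bigcup_j\T_j$ be the refinement forest. Every refined element has at least two children, so that $\#\F\leq2\,\#\T_J$. The elements of $\F$ containing a generic point are nested and their volumes decrease geometrically. Only boundedly many of them can thus have a diameter in $(\delta/2,\delta]$. Integrating over a measurable set $U$, we obtain
\begin{equation}\label{eq:count}
\#\{K\in\F:\ K\subset U,\ \delta/2<h_K\leq\delta\}\lesssim|U|\,\delta^{-d}\qquad\forall\delta>0.
\end{equation}

\section{Algebraic \emph{a posteriori} error estimator}\label{sec:alg}
In this section we bound $\en e$. Since $e\in V$, equilibrium is needed only against discrete test functions. We therefore look for a linear map $\LL:V'\to[\PP_{p-1}(\T_J)]^d$ such that
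\begin{equation}\label{eq:equil}
(\LL r,\nabla w)=r(w)\qquad\forall w\in V,\ \forall r\in V',
\end{equation}
and we define the estimator
\[
\E(r):=\|\alpha^{-1/2}\LL r\|.
\]
Our main result is the following.

\begin{prop}\label{prop:main}
Assume \textup{(A1)--(A3)}. There are a linear map $\LL$ satisfying \eqref{eq:equil} and a constant $C_*$, depending only on $d,\gamma,M,\kappa$, such that
\begin{equation}\label{eq:main}
\en{u_h-v}\leq\E(r)\leq C_*\en{u_h-v}\qquad\forall v\in V.
\end{equation}
After a setup of $\mathcal O(p^{3d}\#\T_J)$ operations, independent of $r$, the evaluation of $\LL r$ and $\E(r)$ takes one Galerkin solve in $V_0$ and $\mathcal O(p^{2d}\#\T_J)$ operations.
\end{prop}
\begin{proof}
By \eqref{eq:res}, \eqref{eq:equil} and the Cauchy--Schwarz inequality,
\[
\en e^2=r(e)=(\LL r,\nabla e)\leq\E(r)\,\en e,
\]
which gives the first inequality. The map $\LL$ is defined in \eqref{eq:L}. Property \eqref{eq:equil} and the second inequality are proven in Proposition~\ref{prop:stab}, and the operation count in Proposition~\ref{prop:cost}.
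\end{proof}

Note that $\mathcal O(p^{2d}\#\T_J)$ is also the cost of one product with the assembled stiffness matrix. The overestimation can be reduced at will without knowing $C_*$. To this end, let us define $A:V\to V'$ and $B:V'\to V$ by
\[
(Aw)(w'):=(\alpha\nabla w,\nabla w')\quad\forall w'\in V,\qquad s(Br):=(\alpha^{-1}\LL r,\LL s)\quad\forall s\in V'.
\]
Applying $B$ amounts to running the linear algorithm for $\LL$ and then its transpose, so that its cost is of the same order.

\begin{prop}\label{prop:sharp}
The spectrum of $BA$ lies in $[1,C_*^2]$. Let $c_k$ be the $k$-th iterate of the conjugate gradient method for $Ae=r$, with preconditioner $B$ and $c_0=0$. Set $\E_k^2:=\en{c_k}^2+\E(r-Ac_k)^2$. Then
\[
\en{c_k}\leq\en e\leq\E_k,\qquad
\E_k^2-\en{c_k}^2\leq4C_*^2\Big(\frac{C_*-1}{C_*+1}\Big)^{2k}\en e^2 .
\]
In particular, for $0<\varepsilon\leq1/2$, a guaranteed enclosure of relative width $\varepsilon$ is reached in $\mathcal O(\log(1/\varepsilon))$ steps.
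\end{prop}
\begin{proof}
The operator $BA$ is self-adjoint for the energy product. Its Rayleigh quotient at $w$ is $\E(Aw)^2/\en w^2$, which lies in $[1,C_*^2]$ by \eqref{eq:main}. The iterate $c_k$ is an energy projection of $e$, so that $\en e^2=\en{c_k}^2+\en{e-c_k}^2$. Applying \eqref{eq:main} to $v+c_k$ gives
\[
\en{e-c_k}\leq\E(r-Ac_k)\leq C_*\en{e-c_k}.
\]
We conclude by the classical estimate $\en{e-c_k}\leq2\big(\frac{C_*-1}{C_*+1}\big)^k\en e$.
\end{proof}

\begin{rem}
The operator $B$ is thus an optimal preconditioner with the known lower spectral bound $1$. This is the information required by the Gauss--Radau estimates of \cite{GM,MT}.
\end{rem}

\begin{rem}
Suppose that a solver reduces $\en e$ by a factor $q<1$ at each step. By \eqref{eq:main}, the test $\E(r)\leq\mathrm{tol}$ is never passed before $\en e\leq\mathrm{tol}$, and it is passed at most $\lceil\log C_*/\log(1/q)\rceil$ steps later.
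\end{rem}

\section{Total \emph{a posteriori} error estimator}\label{sec:tot}
We now bound the total error $u-v$. In this section only, we take $d\in\{2,3\}$, $\alpha=1$, $\GD=\partial\Omega$ and $f\in\PP_{p-1}(\T_J)$. For $a\in\N_J$ we abbreviate, here and later, $\psi_a:=\psi_{J,a}$ and $\omega_a:=\omega_{J,a}$. For $d=3$ the patches are taken to be as in \cite[Section 2.1]{CV}.

The field $\bm g:=\nabla v+\LL r$ belongs to $[\PP_{p-1}(\T_J)]^d$. By \eqref{eq:res} and \eqref{eq:equil} it has the Galerkin orthogonality that $\nabla v$ lacks:
\begin{equation}\label{eq:g}
(\bm g,\nabla w)=(f,w)\qquad\forall w\in V.
\end{equation}
We can therefore apply to $\bm g$ the patchwise equilibration of \cite{BS,BPS,EV15}. Let $\bm W^a$ consist of the fields in $\bm H(\mathrm{div},\omega_a)$ with zero normal trace on the faces of $\partial\omega_a$ that do not contain $a$. Let $\bm W_p^a\subset\bm W^a$ be the Raviart--Thomas subspace, whose fields belong to $[\PP_p]^d+x\PP_p$ on each element. We set
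\[
\bs_a:=\operatorname*{arg\,min}\big\{\|\bm\xi+\psi_a\bm g\|_{\omega_a}:\ \bm\xi\in\bm W_p^a,\ \nabla\cdot\bm\xi=\psi_af-\nabla\psi_a\cdot\bm g\big\},\qquad\bs:=\sum_{a\in\N_J}\bs_a .
\]
For interior vertices, the prescribed divergence has zero mean by \eqref{eq:g}.

We use the following result, proven in \cite{BPS} for $d=2$ and in \cite{EV20}, \cite[Proposition 3.1]{CV} for $d=3$. Let $\bm\zeta$ be a vector field and $s$ a function, both piecewise polynomial of degree at most $p$ on $\omega_a$, with $(s,1)_{\omega_a}=0$ if $a\notin\partial\Omega$. Then
\begin{equation}\label{eq:probust}
\min_{\bm\xi\in\bm W_p^a,\ \nabla\cdot\bm\xi=s}\|\bm\xi+\bm\zeta\|_{\omega_a}\leq C(\gamma)\min_{\bm\xi\in\bm W^a,\ \nabla\cdot\bm\xi=s}\|\bm\xi+\bm\zeta\|_{\omega_a}.
\end{equation}

\begin{prop}\label{prop:tot}
For every $v\in V$ we have $\bs\in\bm H(\mathrm{div},\Omega)$, $\nabla\cdot\bs=f$ and
\[
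\|\nabla(u-v)\|\leq\|\bs+\nabla v\|\lesssim\|\nabla(u-v)\|.
\]
\end{prop}
\begin{proof}
The first two claims follow from the boundary conditions in $\bm W^a$ and from $\sum_a\psi_a=1$. Green's formula then gives $\|\nabla(u-v)\|^2=-(\bs+\nabla v,\nabla(u-v))$, whence the first inequality.

For the second one, we apply \eqref{eq:probust} with $\bm\zeta=\psi_a\bm g$ and $s=\psi_af-\nabla\psi_a\cdot\bm g$. By duality, the minimum over $\bm W^a$ equals the supremum of
\[
(s,\varphi)_{\omega_a}-(\psi_a\bm g,\nabla\varphi)_{\omega_a}=(\nabla u-\bm g,\nabla(\psi_a\varphi))_{\omega_a}.
\]
Here $\varphi\in H^1(\omega_a)$ satisfies $\|\nabla\varphi\|_{\omega_a}=1$, has zero mean if $a\notin\partial\Omega$, and vanishes on the boundary faces containing $a$ otherwise. The Poincar\'e--Friedrichs inequality gives $\|\nabla(\psi_a\varphi)\|_{\omega_a}\lesssim1$, and so $\|\bs_a+\psi_a\bm g\|_{\omega_a}\lesssim\|\nabla u-\bm g\|_{\omega_a}$. Summing over the patches, we obtain
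\[
\|\bs+\nabla v\|\leq\|\bs+\bm g\|+\|\LL r\|\lesssim\|\nabla(u-v)\|+\|\LL r\|.
\]
Finally, $\|\LL r\|\leq C_*\|\nabla(u_h-v)\|\leq C_*\|\nabla(u-v)\|$ by \eqref{eq:main} and Galerkin orthogonality.
\end{proof}

\begin{rem}
No stopping criterion is assumed in Proposition~\ref{prop:tot}. Any iterate thus yields, at linear cost, an exactly conservative flux that is as accurate as the iterate itself, up to a constant independent of $J$ and $p$.
\end{rem}

\section{Multilevel flux reconstruction}\label{sec:flux}
The map $\LL$ is obtained from the splitting
\begin{equation}\label{eq:split}
r(w)=r(I_0w)+\sum_{j=1}^Jr(I_jw-I_{j-1}w)+r(w-I_Jw),
\end{equation}
with suitable operators $I_j:\HD\to V_j$, by writing each term as a sum of local fluxes tested against $\nabla w$.

\subsection{Interpolation by face means}
Let $Q_j$ be the $L^2$-projection onto $[\PP_0(\T_j)]^d$. For $K\in\T_j$, let $\Pi_Kw$ be the affine function with the same face means as $w$ on $K$, as in \cite{CR}. By the divergence theorem, $\nabla\Pi_Kw=Q_j\nabla w$ on $K$. Since $\overline w^F$ is the value of $\Pi_Kw$ at the barycenter of the face $F$, we have
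\begin{equation}\label{eq:face}
|\Pi_Kw(x)-\overline w^F|+|\overline w^{F'}-\overline w^F|\lesssim h_K^{1-d/2}\|Q_j\nabla w\|_K
\end{equation}
for all $x\in K$ and all faces $F,F'$ of $K$.

For each $z\in\N_j\setminus\GD$ we select an element $K_j(z)\in\T_j$ of $\omega_{j,z}$ on which $\alpha$ is maximal. If $z\in\N_{j-1}$, we also require $K_j(z)\subset K_{j-1}(z)$. This is possible because the maximum of $\alpha$ around $z$ does not depend on the level. Choices of both kinds are classical, see \cite{DSW,CNX}. We then define
\[
\ell_{j,z}(w):=\begin{cases}\Pi_{K_j(z)}w(z)&\text{if }z\notin\GD,\\0&\text{if }z\in\GD,\end{cases}
\qquad I_jw:=\sum_{z\in\N_j}\ell_{j,z}(w)\psi_{j,z}.
\]
If $K_j(z)\in\T_{j-1}$, then $z\in\N_{j-1}$ and $K_j(z)=K_{j-1}(z)$, so that $I_jw-I_{j-1}w$ vanishes at $z$. Hence
\begin{equation}\label{eq:tele}
\sum_{j=1}^J(I_jw-I_{j-1}w)=\sum_{i\in\I}\mu_i(w)\psi_i,\qquad
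\I:=\{(j,z):\ j\geq1,\ z\in\N_j\setminus\GD,\ K_j(z)\notin\T_{j-1}\},
\end{equation}
where, for $i=(j,z)$, we write $\psi_i:=\psi_{j,z}$ and $\mu_i(w):=(I_jw-I_{j-1}w)(z)$. We also set $K_i:=K_j(z)$, we call $P_i\in\T_{j-1}$ its parent, and we let
\[
h_i:=h_{K_i},\qquad s_i:=\alpha_{K_i}^{1/2}h_i^{d/2-1},\qquad U_i:=U_{j-1}(P_i).
\]
The set $U_i$ is connected and contains $\omega_{j,z}$. It consists of boundedly many elements of $\T_j$, all of diameter $\simeq h_i$. An element of $\F$ is created only once, so it equals $K_i$ for at most $d+1$ indices $i$.

\begin{prop}\label{prop:local}
Let $w\in\HD$. For every $K\in\T_j$ and every vertex $z$ of $K$,
\begin{align}
|\Pi_Kw(z)-\ell_{j,z}(w)|&\lesssim\alpha_K^{-1/2}h_K^{1-d/2}\|\alpha^{1/2}Q_j\nabla w\|_{\omega_{j,z}},\label{eq:ell}\\
\en{I_jw}_K&\lesssim\|\alpha^{1/2}Q_j\nabla w\|_{U_j(K)}.\label{eq:Istab}
\end{align}
Moreover, for every $i=(j,z)\in\I$,
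\begin{equation}\label{eq:mu}
|\mu_i(w)|\lesssim s_i^{-1}\|\alpha^{1/2}Q_j\nabla w\|_{U_i},\qquad\en{\psi_i}\lesssim s_i .
\end{equation}
\end{prop}
\begin{proof}
By (A3), a chain on which $\alpha\geq\alpha_K/\kappa$ leads from $K$ to $K_j(z)$ or, if $z\in\GD$, to an element with a face on which $w$ vanishes. Adding \eqref{eq:face} along this chain gives \eqref{eq:ell}. The latter bounds the vertex values of the affine function $I_jw-\Pi_Kw$ on $K$. Together with $\nabla\Pi_Kw=Q_j\nabla w$, this proves \eqref{eq:Istab}.

Now let $K=K_i$ and $P=P_i$. Summing over the vertices $y$ of $P$, we can write
\begin{equation}\label{eq:muform}
\mu_i(w)=\big(\Pi_Kw(z)-\Pi_Pw(z)\big)+\sum_y\psi_{j-1,y}(z)\big(\Pi_Pw(y)-\ell_{j-1,y}(w)\big).
\end{equation}
The sum is bounded by \eqref{eq:ell} on level $j-1$, since $\alpha_P=\alpha_K$, $h_P\simeq h_K$ and $\|Q_{j-1}\nabla w\|_{P'}\leq\|Q_j\nabla w\|_{P'}$ for all $P'\in\T_{j-1}$. For the first term, we add \eqref{eq:face} along chains of children of $P$. This gives
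\[
|\Pi_Kw(z)-\overline w^{F'}|\lesssim h_K^{1-d/2}\|Q_j\nabla w\|_P
\]
for every face $F'$ of every child. The mean of $w$ over a face $F$ of $P$ is a convex combination of such means, so the same bound holds with $F$ in place of $F'$. Applying \eqref{eq:face} on $P$ completes the estimate of $\mu_i(w)$. The estimate of $\en{\psi_i}$ holds because $\alpha\leq\alpha_K$ on $\omega_{j,z}$.
\end{proof}

\subsection{Localization of the high-order part}
The last term of \eqref{eq:split} requires a splitting into patch functions that preserves the degree and is stable uniformly in $p$. Such splittings are known from \cite{SMPZ,FW}. We need one whose transpose is easy to evaluate, and we use the following.

Consider the Bernstein products $\psi^\beta:=\prod_{a\in\N_J}\psi_a^{\beta_a}$, where the multi-index $\beta$ has length $p$ and is supported on the vertices of one element. They form a basis of $\PP_p(\T_J)\cap H^1(\Omega)$, and those vanishing on $\GD$ form a basis of $V$. We define linear operators $D_a$ by
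\[
D_a\psi^\beta:=\frac{\beta_a}{p}\,\psi^\beta .
\]
Clearly $D_aV\subset V$, the function $D_aw$ is supported in $\omega_a$, and $\sum_aD_aw=w$.

\begin{prop}\label{prop:D}
We have $D_a1=\psi_a$ and
\begin{equation}\label{eq:D}
\en{D_aw-\ell_{J,a}(w)\psi_a}\lesssim\en w_{\omega_a}\qquad\forall w\in V,\ \forall a\in\N_J.
\end{equation}
\end{prop}
\begin{proof}
Let $K\in\T_J$ be an element of $\omega_a$. For each vertex $b$ of $K$ we have $(a-x)\cdot\nabla\psi_b=\delta_{ab}-\psi_b$ on $K$. Thus $\psi_a\,(a-x)\cdot\nabla\psi^\beta=(\beta_a-p\psi_a)\psi^\beta$, and on $K$
\[
D_aw=\psi_aw+\frac1p\,\bm X\cdot\nabla w,\qquad\bm X:=\psi_a\,(a-x)=\sum_{b\neq a}\psi_a\psi_b\,(a-b),
\]
for all $w\in\PP_p(\T_J)\cap H^1(\Omega)$. In particular $D_a1=\psi_a$.

Consider a maximal segment in $K$ parallel to $a-b$. On it $\psi_a+\psi_b$ equals a constant $c$, and we parametrize it by $\psi_a=ct$ with $t\in[0,1]$. For $q\in\PP_p(K)$ we then have $\psi_a\psi_b|(a-b)\cdot\nabla q|^2=t(1-t)|\partial_tq|^2$. Expansion in Legendre polynomials gives
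\[
\int_0^1t(1-t)|\partial_tq|^2\,dt\leq p(p+1)\int_0^1q^2\,dt .
\]
Integrating over all such segments and using $\psi_a\psi_b\leq1$, we get $\|\bm X\cdot\nabla q\|_K\lesssim p\|q\|_K$. We apply this to the components of $\nabla w$. Since $|\nabla\bm X|\lesssim1$, the product rule yields
\begin{equation}\label{eq:DK}
\|\nabla D_aw\|_K\lesssim\|\nabla w\|_K+h_K^{-1}\|w\|_K.
\end{equation}
Finally, let $w\in V$ and $\ell:=\ell_{J,a}(w)$. The Poincar\'e inequality on $K$ and \eqref{eq:ell} give
\[
\|w-\ell\|_K\leq\|w-\Pi_Kw\|_K+\|\Pi_Kw-\Pi_Kw(a)\|_K+|K|^{1/2}|\Pi_Kw(a)-\ell|\lesssim h_K\alpha_K^{-1/2}\en w_{\omega_a}.
\]
We use \eqref{eq:DK} for $w-\ell$, multiply by $\alpha_K^{1/2}$ and sum over the elements of $\omega_a$.
\end{proof}

\subsection{Local problems}
Let $U$ be a union of elements of $\T_j$, and let $\mu$ be a linear functional on $\HD$ with $|\mu(w)|\leq c\,\|\alpha^{1/2}Q_j\nabla w\|_U$. Its \emph{local flux} on $(\T_j,U)$ is
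\begin{equation}\label{eq:locflux}
\operatorname*{arg\,min}\big\{\|\alpha^{-1/2}\bt\|:\ \bt\in[\PP_0(\T_j)]^d,\ \operatorname{supp}\bt\subset U,\ (\bt,\nabla w)=\mu(w)\ \ \forall w\in\HD\big\}.
\end{equation}
By the Riesz theorem in the space of the fields $\alpha^{1/2}Q_j\nabla w|_U$, there is an admissible $\bt$ with $\|\alpha^{-1/2}\bt\|\leq c$. The minimizer obeys the same bound and depends linearly on $\mu$. Both sides of the constraint depend only on the face means of $w$ in $U$. The constraint therefore reduces to one linear equation for each face in $U$ not contained in $\GD$.

We define three families of fluxes, one for each part of \eqref{eq:split}.

\medskip\noindent\textit{Coarse level.} Let $\rho_0\in V_0$ satisfy $(\alpha\nabla\rho_0,\nabla w)=r(w)$ for all $w\in V_0$. For $K\in\T_0$, let $\bt_K$ be the local flux of $w\mapsto(\alpha\nabla\rho_0,\nabla I_0w)_K$ on $(\T_0,U_0(K))$. By \eqref{eq:Istab},
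\begin{equation}\label{eq:tK}
\|\alpha^{-1/2}\bt_K\|\lesssim\en{\rho_0}_K .
\end{equation}

\noindent\textit{Refinement levels.} For $i=(j,z)\in\I$, let $\bt_i$ be the local flux of $\mu_i$ on $(\T_j,U_i)$. It does not depend on $r$ and, by \eqref{eq:mu},
\begin{equation}\label{eq:ti}
\|\alpha^{-1/2}\bt_i\|\lesssim s_i^{-1}.
\end{equation}

\noindent\textit{High-order part.} For $a\in\N_J$ and $w\in V$, let $r_a(w):=r(D_aw-\ell_{J,a}(w)\psi_a)$. By \eqref{eq:res} and \eqref{eq:D}, $|r_a(w)|\lesssim\en e_{\omega_a}\en w_{\omega_a}$. Hence there is $\rho_a\in V|_{\omega_a}$, with a uniquely determined gradient, such that $(\alpha\nabla\rho_a,\nabla w)_{\omega_a}=r_a(w)$ for all $w\in V$. We set $\bt_a:=\alpha\nabla\rho_a$ in $\omega_a$ and $\bt_a:=\bm0$ elsewhere, so that
\begin{equation}\label{eq:ta}
\|\alpha^{-1/2}\bt_a\|\lesssim\en e_{\omega_a}.
\end{equation}

The reconstruction is
\begin{equation}\label{eq:L}
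\LL r:=\sum_{K\in\T_0}\bt_K+\sum_{i\in\I}r(\psi_i)\,\bt_i+\sum_{a\in\N_J}\bt_a .
\end{equation}

\subsection{Stability}
The supports in the middle sum of \eqref{eq:L} overlap across all the levels. We control this sum by an argument modelled on the strengthened Cauchy--Schwarz inequality of multilevel theory \cite{Y,X}. Let $\Sigma$ be the union of all the faces of $\T_0$, including those on $\partial\Omega$.

\begin{prop}\label{prop:orth}
For $i=(j,z)\in\I$, let $\bm\phi_i\in[\PP_0(\T_j)]^d$ be supported in $U_i$, with $\|\bm\phi_i\|\lesssim1$. Assume that $\int_\Omega\bm\phi_i=\bm0$ whenever $U_i\cap\Sigma=\emptyset$. Then, for all real numbers $x_i$ and all $\bm g\in[L^2(\Omega)]^d$,
\[
\Big\|\sum_{i\in\I}x_i\bm\phi_i\Big\|^2\lesssim\sum_{i\in\I}x_i^2,\qquad\sum_{i\in\I}(\bm g,\bm\phi_i)^2\lesssim\|\bm g\|^2 .
\]
\end{prop}
\begin{proof}
The two inequalities are dual to each other, so it suffices to prove the first. We group the indices by size. For $n\in\mathbb Z$, let
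\[
\I_n:=\{i\in\I:\ 2^{-n-1}<h_i\leq2^{-n}\},\qquad\bm G_n:=\sum_{i\in\I_n}x_i\bm\phi_i,\qquad X_n:=\Big(\sum_{i\in\I_n}x_i^2\Big)^{1/2}.
\]
Let $m\leq n$, $i=(j,z)\in\I_m$ and $k\in\I_n$. Since $\bm\phi_i$ is constant on elements of diameter $\simeq2^{-m}$ and $|U_k|\lesssim2^{-nd}$, we have
\begin{equation}\label{eq:pair}
|(\bm\phi_i,\bm\phi_k)|\leq\|\bm\phi_i\|_{L^\infty}\|\bm\phi_k\|_{L^1}\lesssim2^{-(n-m)d/2}.
\end{equation}

Let $\Sigma_i$ be the union of the boundaries of the elements of $\T_j$ in $U_i$. Suppose that $U_k\cap\Sigma_i=\emptyset$. Being connected, $U_k$ is then either disjoint from $U_i$ or contained in the interior of one of these elements. In the second case $\bm\phi_i$ is constant on $U_k$, and $\bm\phi_k$ has zero mean because $U_k\cap\Sigma=\emptyset$. In both cases $(\bm\phi_i,\bm\phi_k)=0$.

It remains to count the pairs with $U_k\cap\Sigma_i\neq\emptyset$. For fixed $i$, the element $K_k$ lies in a neighborhood of $\Sigma_i$ of width $\lesssim2^{-n}$, whose measure is $\lesssim2^{-m(d-1)-n}$. By \eqref{eq:count}, there are $\lesssim2^{(n-m)(d-1)}$ such indices $k\in\I_n$. For fixed $k$, the element $K_i$ lies in a fixed ball of radius $\lesssim2^{-m}$, and there are $\lesssim1$ such indices $i\in\I_m$. Combining \eqref{eq:pair} with the Cauchy--Schwarz inequality over these pairs, we obtain
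\[
|(\bm G_m,\bm G_n)|\lesssim2^{-(n-m)d/2}\,2^{(n-m)(d-1)/2}X_mX_n=2^{-(n-m)/2}X_mX_n .
\]
Summation over $m$ and $n$ gives $\|\sum_n\bm G_n\|^2\lesssim\sum_nX_n^2$.
\end{proof}

\begin{prop}\label{prop:stab}
The map $\LL$ defined by \eqref{eq:L} is linear, satisfies \eqref{eq:equil}, and $\|\alpha^{-1/2}\LL r\|\lesssim\en e$.
\end{prop}
\begin{proof}
Each term of \eqref{eq:L} is linear in $r$ and belongs to $[\PP_{p-1}(\T_J)]^d$. For $w\in V$, the definitions of the local fluxes give
\[
(\LL r,\nabla w)=(\alpha\nabla\rho_0,\nabla I_0w)+\sum_{i\in\I}r(\psi_i)\mu_i(w)+\sum_{a\in\N_J}r_a(w).
\]
By the definition of $\rho_0$, by \eqref{eq:tele} and by $\sum_aD_aw=w$, these are the three terms of \eqref{eq:split}. This proves \eqref{eq:equil}.

In the first and in the last sum of \eqref{eq:L}, the supports have bounded overlap. By \eqref{eq:tK}, \eqref{eq:ta} and $\en{\rho_0}\leq\en e$, the weighted norms of these two sums are $\lesssim\en e$. For the middle sum, let us introduce
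\[
\bm\phi_i:=s_i^{-1}\alpha^{1/2}\nabla\psi_i,\qquad\bm\phi_i^*:=s_i\,\alpha^{-1/2}\bt_i .
\]
Both fields are piecewise constant on the mesh of the index $i$ and supported in $U_i$. Their norms are $\lesssim1$ by \eqref{eq:mu} and \eqref{eq:ti}.

Suppose that $U_i\cap\Sigma=\emptyset$. Then $U_i$ is a compact subset of $\Omega$ on which $\alpha$ is constant, and so $\bm\phi_i$ has zero mean. Moreover, any affine function coincides on $U_i$ with some $w\in C_c^\infty(\Omega)$. No vertex of $P_i$ lies on $\GD$, so that all the terms of \eqref{eq:muform} vanish for this $w$. Thus $(\bt_i,\nabla w)=\mu_i(w)=0$, which means that $\bm\phi_i^*$ has zero mean as well.

Proposition~\ref{prop:orth} therefore applies to both families. Since $r(\psi_i)=s_i(\alpha^{1/2}\nabla e,\bm\phi_i)$, we conclude that
\[
\Big\|\alpha^{-1/2}\sum_{i\in\I}r(\psi_i)\bt_i\Big\|^2=\Big\|\sum_{i\in\I}(\alpha^{1/2}\nabla e,\bm\phi_i)\,\bm\phi_i^*\Big\|^2\lesssim\sum_{i\in\I}(\alpha^{1/2}\nabla e,\bm\phi_i)^2\lesssim\en e^2 .\qedhere
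\]
\end{proof}

\subsection{Computational cost}
We count exact arithmetic operations, the refinement forest and its adjacency relations being given. On adaptive hierarchies $\sum_j\#\T_j$ can be much larger than $\#\T_J$, so each level must be visited only where it changes.

\begin{prop}\label{prop:cost}
The reconstruction \eqref{eq:L} and its norm can be computed at the cost stated in Proposition~\ref{prop:main}.
\end{prop}
\begin{proof}
There are $\#\T_0+\#\I\lesssim\#\T_J$ problems of the form \eqref{eq:locflux}, each of bounded size. Each problem for $\rho_a$ has $\mathcal O(p^d)$ unknowns. Its matrix is assembled and factorized once in $\mathcal O(p^{3d})$ operations. Forming $r_a$ and solving then takes $\mathcal O(p^{2d})$ operations.

The values $r(\psi_{J,z})$, $z\notin\GD$, are obtained locally from the residual vector and stored in one array. For $j=J,\dots,1$, we read off the entries with $(j,z)\in\I$ and then update the array in place by
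\[
r(\psi_{j-1,y})=r(\psi_{j,y})+\sum_{z\in\N_j\setminus(\N_{j-1}\cup\GD)}\psi_{j-1,y}(z)\,r(\psi_{j,z}).
\]
Each vertex $z$ is eliminated once and modifies at most $d+1$ entries. The sweep thus costs $\mathcal O(\#\T_J)$, and it ends with the right-hand side of the coarse problem.

Each field $\bt_K$ or $r(\psi_i)\bt_i$ consists of constant vectors on boundedly many elements of $\F$. We accumulate these vectors on the nodes of $\F$ and add the value of each parent to its children, from the roots to the leaves. This gives the first two sums of \eqref{eq:L} on $\T_J$ in $\mathcal O(\#\F)$ operations. Adding the fields $\bt_a$ and computing the norm takes $\mathcal O(p^{2d})$ operations per element.
\end{proof}

\section{A counterexample for the reconstruction by $L^2$-projections}\label{sec:ex}
In this section we examine the multilevel $\bm H(\mathrm{div})$ lifting introduced in \cite{PRVW}. Our statement concerns the version written out below, and we make no claim about the variants of \cite{PV}.

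Let $\Omega=(-2,2)^2$, $\GD=\partial\Omega$, $\alpha=1$ and $p=1$. The mesh $\T_j$ is obtained by cutting each square of the grid $2^{-j}\mathbb Z^2$ along its diagonal parallel to $(1,1)$. Let $\Lambda_j$ be the $L^2$-projection onto $\PP_1(\T_j)$.

The residual is represented by $r_h\in\PP_1(\T_J)$, which vanishes at the boundary vertices and satisfies $(r_h,\psi_{J,z})_K=r(\psi_{J,z})/6$ for each element $K$ and each of its vertices $z\notin\partial\Omega$. Thus $(r_h,w)=r(w)$ on $V$. Let $\rho_0$ be the coarse solution of Section~\ref{sec:flux}. For $1\leq j\leq J$ and $a\in\N_{j-1}$, consider the Raviart--Thomas fields of order one on the mesh $\T_j$ restricted to $\omega_{j-1,a}$. Their normal trace is required to vanish on $\partial\omega_{j-1,a}$, except on $\partial\Omega$ if $a\in\partial\Omega$. Among them, let $\bs_j^a$ be the field of least $L^2$-norm with
\[
\nabla\cdot\bs_j^a=\begin{cases}\Lambda_1(\psi_{0,a}r_h-\nabla\psi_{0,a}\cdot\nabla\rho_0)&\text{if }j=1,\\(\Lambda_j-\Lambda_{j-1})(\psi_{j-1,a}r_h)&\text{if }j\geq2.\end{cases}
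\]
The sum $\bs_{\mathrm{alg}}:=\sum_{j,a}\bs_j^a$ has divergence $r_h$, so that $\|\nabla e\|\leq\|\bs_{\mathrm{alg}}\|$.

\begin{prop}\label{prop:counter}
There is $c>0$ such that, for every sufficiently large $J$, some $v\in V\setminus\{u_h\}$ satisfies
\[
\|\bs_{\mathrm{alg}}\|\geq c\,2^{J/2}\,\|\nabla(u_h-v)\| .
\]
\end{prop}
\begin{proof}
\textit{The residual.} Let $h:=2^{-J}$, and fix $\theta\in C_c^\infty(0,\frac12)$ with $\int\theta=1$ and $\int t\,\theta=\int t^2\theta=0$. We choose the function $v$ whose residual is
\[
r(w):=h\sum_{0<kh<1/2}\theta(kh)\big(w(kh+h,kh)-w(kh,kh+h)\big).
\]
The $k$-th difference is bounded by a constant times $\|\nabla w\|_{[kh,kh+h]^2}$. The Cauchy--Schwarz inequality gives $\|\nabla e\|\leq Ch^{1/2}$, and in particular $\rho_0\to0$ as $J\to\infty$. It suffices to prove that $\liminf_{J\to\infty}\|\bs_{\mathrm{alg}}\|>0$.

Let $F$ be the edge of $\T_1$ joining $o:=(0,0)$ and $m:=(\frac12,\frac12)$. Let $K^-$ and $K^+$ be the elements of $\T_1$ below and above $F$, and write $[\varphi](t):=\varphi|_{K^-}(t,t)-\varphi|_{K^+}(t,t)$. Each point evaluation in $r$ is represented in $r_h$ by a function of integral one and bounded $L^1$-norm. This function is supported within distance $\mathcal O(h)$ of $(kh,kh)$, on one side of $F$. Consequently $\|r_h\|_{L^1}\leq C$ and
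\begin{equation}\label{eq:layer}
(r_h,\varphi)\to\int\theta(t)\,[\varphi](t)\,dt
\end{equation}
for every $\varphi$ that is a polynomial on each element of $\T_1$.

\textit{The first level.} On $F$ we have $\psi_{0,o}=1-t$ and $\psi_{0,(1,1)}=t$, while all the other coarse hat functions vanish. For $q\in\PP_1(\T_1)$, \eqref{eq:layer} and the moments of $\theta$ show that $(\psi_{0,a}r_h,q)$ tends to $[q](0)$ if $a=o$, and to zero otherwise. The local problems of the first level are linear, finite-dimensional and independent of $J$. Hence $\sum_a\bs_1^a$ converges to the admissible field $\bs^*$ on $\omega_{0,o}$ of least norm such that
\begin{equation}\label{eq:star}
(\nabla\cdot\bs^*,q)=[q](0)\qquad\forall q\in\PP_1(\T_1).
\end{equation}

\textit{The finer levels.} Let $W:=\omega_{1,o}\cup\omega_{1,m}$. The support of $r_h$ shrinks to a compact subset of the interior of $W$. There is thus $j_0$ such that, for $j_0<j\leq J$, every nonzero $\bs_j^a$ is supported in $W$. Now let $2\leq j\leq j_0$. If $a\in F$, then $\omega_{j-1,a}\subset W$. If $a\notin F$, then $\psi_{j-1,a}$ vanishes on $F$, so that $\|\psi_{j-1,a}r_h\|_{L^1}\to0$ and $\bs_j^a\to\bm0$. Only finitely many such pairs $(j,a)$ exist. Therefore $\bs_{\mathrm{alg}}\to\bs^*$ in $L^2(\Omega\setminus W)$.

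\textit{The limit does not vanish outside $W$.} Suppose that it does. The set $W\cap\partial\omega_{0,o}$ is contained in the lines $x_1=1$ and $x_2=1$, where $H:=(x_1-1)(x_2-1)$ vanishes. Let $\chi$ be the continuous piecewise quadratic on $\T_1$ that equals $H$ at the Lagrange nodes in $W$ and zero at the others. Then $\chi=H$ in $W$ and $\chi=0$ on $\partial\omega_{0,o}$. The field $(\partial_2\chi,-\partial_1\chi)$ is admissible and divergence-free, so it is orthogonal to $\bs^*$ by minimality. In $W$ it equals $\nabla G$, where $G:=\frac12\big((x_1-1)^2-(x_2-1)^2\big)$. By \eqref{eq:star},
\[
0=(\bs^*,\nabla G)=-(\nabla\cdot\bs^*,\Lambda_1G)=-[\Lambda_1G](0).
\]
The affine part of $G$ produces no jump, so we may replace $G$ by $G_2:=\frac12(x_1^2-x_2^2)$. Let $\lambda_1,\lambda_2,\lambda_3$ be the barycentric coordinates of the vertices $o$, $(\frac12,0)$, $m$ of $K^-$. Then $G_2=\frac18(\lambda_2^2+2\lambda_2\lambda_3)$ on $K^-$, and
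\[
(\Lambda_1G_2)|_{K^-}(o)=\frac1{|K^-|}\int_{K^-}(12\lambda_1-3)\,G_2=\frac18\Big(-\frac1{10}-\frac1{10}\Big)=-\frac1{40}.
\]
By antisymmetry, the value from $K^+$ is $\frac1{40}$. Hence $[\Lambda_1G](0)=-\frac1{20}$, a contradiction.
\end{proof}

\begin{rem}
The residual above is a double layer on a coarse edge. It is small in $V'$, but not when tested against discontinuous coarse polynomials. The reconstruction \eqref{eq:L} is not affected, since it tests $r$ against continuous functions only. Proposition~\ref{prop:counter} is a worst-case statement, and it is compatible with the good effectivity indices reported in \cite{PRVW} for iterates of common solvers.
\end{rem}

\section*{Conclusions}
We have shown that the algebraic error of a conforming finite element discretization admits a guaranteed upper bound of linear cost whose effectivity index depends only on the dimension, the shape regularity, the number of children per refinement step and the quasi-monotonicity constant. The same flux gives arbitrarily tight enclosures, an optimal preconditioner with a known lower spectral bound and, for the Poisson equation in two and three dimensions, a robust estimator of the total error of any iterate.

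The results require a nested hierarchy, an exact solve on its coarsest mesh and exact arithmetic. The efficiency of $\E$ is proven in the global energy norm only. The constant $C_*$ is never needed in the computation, but its size in practice has not been investigated here, and a numerical study remains to be done.

\begin{thebibliography}{99}
\bibitem{BJR} R.~Becker, C.~Johnson, R.~Rannacher. Adaptive error control for multigrid finite element methods. \emph{Computing} 55 (1995), 271--288.
\bibitem{BPS} D.~Braess, V.~Pillwein, J.~Sch\"oberl. Equilibrated residual error estimates are $p$-robust. \emph{Comput. Methods Appl. Mech. Engrg.} 198 (2009), 1189--1197.
\bibitem{BS} D.~Braess, J.~Sch\"oberl. Equilibrated residual error estimator for edge elements. \emph{Math. Comp.} 77 (2008), 651--672.
\bibitem{BPX} J.~H.~Bramble, J.~E.~Pasciak, J.~Xu. Parallel multilevel preconditioners. \emph{Math. Comp.} 55 (1990), 1--22.
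\bibitem{BDFGPS} P.~Bringmann, A.~Dadic, D.~Ferloni, G.~Gantner, D.~Praetorius, J.~Streitberger. Optimal complexity of adaptive FEM for second-order linear elliptic PDEs driven by non-residual estimators, Part I: Symmetric PDEs. arXiv:2607.14820 (2026).
\bibitem{CV} T.~Chaumont-Frelet, M.~Vohral\'ik. Constrained and unconstrained stable discrete minimizations for $p$-robust local reconstructions in vertex patches in the de Rham complex. arXiv:2208.05870.
\bibitem{CNX} L.~Chen, R.~H.~Nochetto, J.~Xu. Optimal multilevel methods for graded bisection grids. \emph{Numer. Math.} 120 (2012), 1--34.
\bibitem{CR} M.~Crouzeix, P.-A.~Raviart. Conforming and nonconforming finite element methods for solving the stationary Stokes equations I. \emph{RAIRO} 7 (1973), 33--75.
\bibitem{DM} P.~Destuynder, B.~M\'etivet. Explicit error bounds in a conforming finite element method. \emph{Math. Comp.} 68 (1999), 1379--1396.
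\bibitem{DSW} M.~Dryja, M.~V.~Sarkis, O.~B.~Widlund. Multilevel Schwarz methods for elliptic problems with discontinuous coefficients in three dimensions. \emph{Numer. Math.} 72 (1996), 313--348.
\bibitem{EV15} A.~Ern, M.~Vohral\'ik. Polynomial-degree-robust a posteriori estimates in a unified setting for conforming, nonconforming, discontinuous Galerkin, and mixed discretizations. \emph{SIAM J. Numer. Anal.} 53 (2015), 1058--1081.
\bibitem{EV20} A.~Ern, M.~Vohral\'ik. Stable broken $H^1$ and $\bm H(\mathrm{div})$ polynomial extensions for polynomial-degree-robust potential and flux reconstruction in three space dimensions. \emph{Math. Comp.} 89 (2020), 551--594.
\bibitem{FW} R.~S.~Falk, R.~Winther. The bubble transform: a new tool for analysis of finite element methods. \emph{Found. Comput. Math.} 16 (2016), 297--328.
\bibitem{GM} G.~H.~Golub, G.~Meurant. \emph{Matrices, Moments and Quadrature with Applications}. Princeton University Press, 2010.
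\bibitem{IMPS} M.~Innerberger, A.~Mira\c{c}i, D.~Praetorius, J.~Streitberger. $hp$-robust multigrid solver on locally refined meshes for FEM discretizations of symmetric elliptic PDEs. \emph{ESAIM Math. Model. Numer. Anal.} 58 (2024), 247--272.
\bibitem{JSV} P.~Jir\'anek, Z.~Strako\v{s}, M.~Vohral\'ik. A posteriori error estimates including algebraic error and stopping criteria for iterative solvers. \emph{SIAM J. Sci. Comput.} 32 (2010), 1567--1590.
\bibitem{MT} G.~Meurant, P.~Tich\'y. The behaviour of the Gauss--Radau upper bound of the error norm in CG. arXiv:2209.14601.
\bibitem{MPV} A.~Mira\c{c}i, J.~Pape\v{z}, M.~Vohral\'ik. A multilevel algebraic error estimator and the corresponding iterative solver with $p$-robust behavior. \emph{SIAM J. Numer. Anal.} 58 (2020), 2856--2884.
\bibitem{PRVW} J.~Pape\v{z}, U.~R\"ude, M.~Vohral\'ik, B.~Wohlmuth. Sharp algebraic and total a posteriori error bounds for $h$ and $p$ finite elements via a multilevel approach. Recovering mass balance in any situation. \emph{Comput. Methods Appl. Mech. Engrg.} 371 (2020), 113243.
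\bibitem{PSV} J.~Pape\v{z}, Z.~Strako\v{s}, M.~Vohral\'ik. Estimating and localizing the algebraic and total numerical errors using flux reconstructions. \emph{Numer. Math.} 138 (2018), 681--721.
\bibitem{PV} J.~Pape\v{z}, M.~Vohral\'ik. Inexpensive guaranteed and efficient upper bounds on the algebraic error in finite element discretizations. \emph{Numer. Algorithms} 89 (2022), 371--407.
\bibitem{PS} W.~Prager, J.~L.~Synge. Approximations in elasticity based on the concept of function space. \emph{Quart. Appl. Math.} 5 (1947), 241--269.
\bibitem{SMPZ} J.~Sch\"oberl, J.~M.~Melenk, C.~Pechstein, S.~Zaglmayr. Additive Schwarz preconditioning for $p$-version triangular and tetrahedral finite elements. \emph{IMA J. Numer. Anal.} 28 (2008), 1--24.
\bibitem{VPS} P.~Vacek, J.~Pape\v{z}, Z.~Strako\v{s}. A posteriori error estimates based on multilevel decompositions with an iterative solver on the coarsest level. \emph{Electron. Trans. Numer. Anal.} 63 (2025), 566--608.
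\bibitem{X} J.~Xu. Iterative methods by space decomposition and subspace correction. \emph{SIAM Rev.} 34 (1992), 581--613.
\bibitem{Y} H.~Yserentant. On the multi-level splitting of finite element spaces. \emph{Numer. Math.} 49 (1986), 379--412.
\end{thebibliography}
\end{document}
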